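# Persistent Superfluidity of Dipolar Gases in Deep Quasicrystalline Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the extended Gross–Pitaevskii equation indicate that a dipolar gas in an octagonal lattice turns from a super quasicrystal into a Bose glass as the lattice deepens. We prove that the superfluid region of this model has no upper boundary. At every density, scattering length and lattice depth, all ground states have a superfluid fraction $f$ bounded below independently of the system size. This holds even for self-bound gases, because the dipolar tail forbids large voids. We also find the law that replaces the transition. At large depth $U_0$, $-\ln f$ grows as $U_0^{13/19}$, and $-\ln f/\sqrt{U_0}$ follows a self-similar staircase fixed by percolation among the occupied wells. On its plateaus, the estimator previously used to locate the glass underestimates $f$ exponentially.

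*Introduction* – Dipolar condensates can form crystals while remaining phase coherent. Quasicrystalline lattices (QCLs) work against coherence, and with contact interactions they support a Bose glass (BG), seen in quantum Monte Carlo simulations [1] and in experiments [2].

Zampronio, Mendoza-Coto, Macrì and Cinti combined the two ingredients [3]. Solving the extended Gross–Pitaevskii equation (GPE) numerically, they found triangular and stripe supersolids, super quasicrystals (SQCs), and a BG with zero superfluid fraction. For their reference parameters the glass begins at $U_0\approx1.69$. Later studies treat dipolar gases in periodic lattices numerically [4]. For contact interactions in QCLs, the superfluid fraction has been computed perturbatively and numerically [5].

Earlier rigorous results do not determine the fate of the SQC. Superfluidity has been analyzed for a one-dimensional condensate in a random potential [6]. Uniform density bounds are known for local repulsive nonlinearities [7] and for translation-invariant superstable interactions [8]. Neither setting allows self-binding. A self-bound liquid could collect in one part of the sample and leave the rest empty.

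In this letter we exclude that possibility for the full three-dimensional functional of Ref. [3], without any ansatz for the density. The SQC–BG line is therefore a crossover. We then obtain the leading asymptotics of $\ln f$ in deep lattices. The proofs are in the Supplemental Material (SM).

*Model and Methods* – Write $\mathbf r=(x,z)$, where $z\in\mathbb R$ and $x$ lies in $Q_L=[-L/2,L/2]^2$ with periodic boundary conditions. In the units of Ref. [3], with $n=|\psi|^2$,

$$E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+Vn+\tfrac25\gamma n^{5/2}+\tfrac12\,nWn\Big],\qquad \int n=N=\rho L^2. \tag{1}$$

The potential is

$$V=\tfrac12\omega^2z^2+U_0u(x),\qquad u(x)=\sum_{j=0}^3\sin^2\frac{q_j\cdot x}{2},\qquad q_j=q\Big(\cos\frac{j\pi}4,\sin\frac{j\pi}4\Big).$$

Since $u$ is even in each coordinate, it is continuous across the edges of $Q_L$. The $\gamma$ term is the Lee–Huang–Yang (LHY) correction. The interaction is $Wn=gn+D*n$, a principal-value convolution with the periodically continued density, where

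$$D(y,\zeta)=\frac{|y|^2-2\zeta^2}{4\pi(|y|^2+\zeta^2)^{5/2}}.$$

Physically $g=a_s/3a_{dd}$. We allow any real $g$ and any $\rho,\gamma,\omega,q>0$. A ground state is a global minimizer of Eq. (1), and it need not be unique.

The superfluid fraction along a unit vector $e$ in the plane is [9]

$$f=\frac1N\inf_\theta\int n\,|e+\nabla\theta|^2, \tag{2}$$

with $\theta$ periodic in $x$. Our bounds hold for every $e$, and also for the energy response to a phase twist (SM, Sec. VIII). Reference [3] uses the harmonic-mean estimator

$$f_H=\frac{L^4}{\int\rho_\perp\,\int\rho_\perp^{-1}},\qquad \rho_\perp(x)=\int n\,dz. \tag{3}$$

We treat both quantities.

*Results* – The first result covers the whole phase diagram.

**Theorem 1.** *For every $U_0\ge0$ there are $c>0$ and $L_0$ such that every ground state with $L\ge L_0$ satisfies*

$$n(x,z)\ge c\quad\text{for all }x\text{ and all }|z|\le1.$$

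*Hence $f\ge2c/\rho$ and $f_H\ge2c/\rho$. The constants are uniform for $U_0$ in bounded intervals.*

Cutting a disc of radius $R$ out of the gas costs an energy of order $R$. On average it also releases a dipolar energy at least of order $R\ln R$. This logarithm underlies the Spivak–Kivelson argument against phase separation [10], made rigorous for spin systems in Ref. [11]. Here it yields a finite fragment with negative grand potential. The QCL nearly repeats itself, so a copy of the fragment could be placed in any large void, lowering the energy.

To describe deep lattices, identify the plane with $\mathbb C$ and put $\xi=e^{i\pi/4}$. For $l\in\mathbb Z^4$ let

$$X=\frac\pi q\sum_jl_j\xi^j,\qquad X^*=\frac\pi q\sum_jl_j\xi^{3j},\qquad \Lambda(w)=\{X:|X^*|\le w\}.$$

The set $\Lambda(w)$ is a cut-and-project set with a circular window [12]. It labels the deepest wells, as in the configuration-space picture of Ref. [13].

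Tunneling is governed by the Agmon distance [14], $d(x,y)=\inf\int\sqrt{2u}\,ds$, where the infimum runs over paths from $x$ to $y$. We show that $\|v\|=\lim_{t\to\infty}d(0,tv)/t$ exists and is a norm. Define

$$h_w(x)=\min_{X\in\Lambda(w)}\|x-X\|,\qquad r_h(w)=\sup_xh_w(x),$$

$$r_c(w)=\inf\big\{r:\{h_w<r\}\text{ contains connected sets of arbitrarily large diameter}\big\}.$$

Thus $r_c$ is the percolation radius of the wells, and $r_h$ is the radius of the largest hole. Both functions depend only on the lattice geometry. The gas enters through

$$\mu_0=\left[\frac{\pi^{3/2}\,\Gamma(25/6)}{\sqrt2\,\Gamma(5/3)}\,\gamma^{2/3}\omega\rho\,U_0^2\right]^{6/19},\qquad w_0=\frac1q\sqrt{\frac{2\mu_0}{U_0}}\propto U_0^{-7/38}. \tag{4}$$

**Theorem 2.** *Fix $0<\varepsilon<1$. If $U_0$ is large enough, and then $L$ is large enough, every ground state satisfies $\big|\gamma n^{3/2}-(\mu_0-V)_+\big|\le\varepsilon\mu_0$ everywhere, and*

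$$r_c\big((1+\varepsilon)w_0\big)-\frac\varepsilon{w_0}\ \le\ \frac{-\ln f}{2\sqrt{U_0}}\ \le\ r_c\big((1-\varepsilon)w_0\big)+\frac\varepsilon{w_0}. \tag{5}$$

*The same inequalities hold for $f_H$ with $r_h$ in place of $r_c$. The function $r_c$ is a positive nonincreasing step function, with finitely many jumps on each compact subinterval of $(0,\infty)$. With $\lambda=1+\sqrt2$,*

$$r_c(w/\lambda)=\lambda\,r_c(w),\qquad r_h(w)>r_c(w). \tag{6}$$

The theorem has three consequences. First, $r_c(w)$ is comparable to $1/w$, so

$$e^{-C U_0^{13/19}}\le f\le e^{-c\,U_0^{13/19}}. \tag{7}$$

A barrier of fixed width would give the exponent $1/2$. The extra $7/38$ arises because the gas retreats to ever sparser wells. To leading order these wells are $\Lambda(w_0)$, which does not depend on the two-body interaction $W$.

Second, the ratio $-\ln f/U_0^{13/19}$ has no limit. It oscillates log-periodically, because $-\ln f/\sqrt{U_0}$ follows a staircase. The pattern repeats whenever $U_0$ is multiplied by $\lambda^{38/7}\approx120$.

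Third, if $U_0\to\infty$ at a fixed relative position inside a plateau, then $f_H/f\le e^{-cU_0^{13/19}}$. The estimator is dominated by the emptiest holes, which the current avoids. The current is limited by the worst link it must cross, as in the critical-path theory of hopping conduction [15].

*Experimental feasibility* – Theorem 1 applies to the dysprosium parameters proposed in Ref. [3], in the limit of a large sample. Within the model, a line drawn where $f$ falls below a resolution $f_*$ depends on that resolution. By Eq. (7), it recedes as $U_0\asymp[\ln(1/f_*)]^{19/13}$ when $f_*\to0$.

Our constants do not give a useful numerical value of $f$ at $U_0\approx1.69$. The small parameters of Theorem 2, $q\sqrt{U_0}/\mu_0$ and $qw_0$, are of order one there. Both theorems also concern Eq. (1), which omits the quantum fluctuations of the relative phases of weakly linked clusters. They do not exclude a many-body BG such as that of Refs. [1,2].

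*Conclusions* – The extended GPE of a planar dipolar gas in an octagonal QCL has no insulating ground state at any positive density. Its superfluid fraction decays as a stretched exponential, with steps inherited from the inflation symmetry of the lattice. Locating a true dipolar BG therefore requires going beyond the local LHY correction. Our results leave open the positions of the structural boundaries between the triangular, stripe and SQC states.

## References

1. R. Gautier, H. Yao, and L. Sanchez-Palencia, Phys. Rev. Lett. **126**, 110401 (2021).
2. J.-C. Yu, S. Bhave, L. Reeve, B. Song, and U. Schneider, Nature **633**, 338 (2024).
3. V. Zampronio, A. Mendoza-Coto, T. Macrì, and F. Cinti, arXiv:2403.03118.
4. Z.-H. Guo, K. Gan, and Q. Zhu, arXiv:2603.27983.
5. D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, arXiv:2603.29603.
6. M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.
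7. H. Berestycki, F. Hamel, and L. Rossi, Ann. Mat. Pura Appl. **186**, 469 (2007).
8. M. Lewin and P. T. Nam, arXiv:2310.03495.
9. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); N. Sepúlveda, C. Josserand, and S. Rica, Eur. Phys. J. B **78**, 439 (2010).
10. B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).
11. M. Biskup, L. Chayes, and S. A. Kivelson, arXiv:math-ph/0608009.
12. M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge, 2013).
13. E. Gottlob and U. Schneider, arXiv:2210.05691.
14. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
15. V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).
16. A. Triay, arXiv:1904.10672.
17. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
18. A. Ya. Maltsev, arXiv:2505.07657.

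# Supplemental Material

Positive constants $c,C$ may change from line to line. They never depend on $L$ or on the choice of ground state. Except in Eq. (S3), in Sec. II and where Theorem 1 is invoked, they do not depend on $U_0$.

## I. Uniform bounds on ground states

At fixed $L$, minimizers exist by the direct method: $W$ is bounded on $L^2$, the LHY term dominates the quartic one, and the trap gives compactness. By standard elliptic theory (compare Ref. [16]), a minimizer is, up to a constant phase, a positive $C^2$ function that decays exponentially in $z$ together with its gradient. It solves

$$\tfrac12\Delta\psi=(V+\gamma\psi^3+\Phi-\mu)\psi,\qquad \Phi=Wn. \tag{S1}$$

Put $M=\sup\psi$, $B=\sup|\Phi|$ and $m=1+|\mu|+B$.

**Lemma 1.** *There is $Z$ with $1\le Z\le C\sqrt m$ such that*

$$M\le Cm^{1/3},\qquad \psi\le Me^{-(|z|-Z)_+},\qquad B\le Cm^{2/3}\ln(2+m+U_0). \tag{S2}$$

*Moreover $\mu\ge-B$ and $m\le C(1+U_0)$.*

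*Proof.* At a maximum of $\psi$, Eq. (S1) gives $\gamma M^3\le m$. For $|z|\ge Z=C\sqrt m$ it gives $\Delta\psi\ge\psi$, and the decay follows by comparison. Hence $|\Delta\psi|\le C(m+U_0)M$. The interior gradient estimate [17] then gives $|\nabla n|\le C(m+U_0)M^2$.

Split the convolution $D*n$ at the distances $(m+U_0)^{-1}$ and $Z$.

- The inner part is at most $CM^2$, since $D$ has zero angular mean.
- The middle part is at most $CM^2\ln[Z(m+U_0)]$.
- In the outer part, $|D|\le C(Z^2+|y|^2)^{-3/2}$. It contributes at most $CZ^{-1}\int\sup_xn\,dz\le CM^2$.

This proves Eq. (S2).

Since $\psi>0$, $\mu$ is the lowest eigenvalue of $-\frac12\Delta+V+\gamma\psi^3+\Phi$, so $\mu\ge-B$. Testing with the $x$-independent oscillator ground state and using $\int\psi^3\le MN$ gives $\mu\le\omega/2+4U_0+B+CM$. With Eq. (S2), this yields $m\le C(1+U_0)$. ∎

For bounded $U_0$, the local gradient estimate now gives

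$$\psi+|\nabla\psi|\le Ce^{-|z|/2},\qquad |\mu|+B\le C. \tag{S3}$$

## II. Absence of voids: proof of Theorem 1

Let $G[\varphi]=E[\varphi]-\mu\int\varphi^2$.

*Step 1: local changes cannot lower $G$.* Suppose the mass and each energy term of $\varphi$ differ from those of $\psi$ by $O(1)$ as $L\to\infty$. Then

$$G[\varphi]\ge G[\psi]-O(L^{-2}). \tag{S4}$$

Indeed, $t=N/\int\varphi^2=1+O(L^{-2})$, and $G[\sqrt t\varphi]\ge G[\psi]$ by minimality. The $t$-derivative of $G[\sqrt t\varphi]$ at $t=1$ is $O(1)$, because it vanishes for $\varphi=\psi$. The second derivative is $O(L^2)$. Taylor's formula gives Eq. (S4).

*Step 2: a fragment with negative $G$.* Choose smooth radial functions $\chi,\tilde\chi\ge0$ of $x$ with $\chi^2+\tilde\chi^2=1$. Let $\chi=1$ for $|x|\le R$ and $\chi=0$ for $|x|\ge R+1$, with gradients bounded independently of $R$. Put $s=\chi^2$, and let a subscript $a$ denote translation on the torus. Take $L\gg R$. Until $R$ is fixed, constants do not depend on it.

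Since $\chi^5+\tilde\chi^5\le1$,

$$G[\chi_a\psi]+G[\tilde\chi_a\psi]-G[\psi]\le\tfrac12\int\big(|\nabla\chi_a|^2+|\nabla\tilde\chi_a|^2\big)n-\langle s_an,W(1-s_a)n\rangle. \tag{S5}$$

The average over $a\in Q_L$ of the first term on the right is at most $CR$. For the second, write

$$\int s_a(x)\big(1-s_a(x')\big)\,da=J_0+J(x-x'),$$

where $J_0=\int s(1-s)\le CR$ and $J(y)=\frac12\int[s(x+y)-s(x)]^2dx$.

For all $y$ we have $0\le J(y)\le\frac12|y|\int|\nabla s|\le CR|y|$. For $4\le|y|\le R$, the integrand equals one on a crescent of area at least $R|y|/2$, so $J(y)\ge R|y|/4$. Now

$$\int\langle s_an,W(1-s_a)n\rangle\,da=J_0\langle n,Wn\rangle+\iint D(\mathbf r-\mathbf r')J(x-x')\,n(\mathbf r)n(\mathbf r'), \tag{S6}$$

with $\mathbf r\in Q_L\times\mathbb R$ and $\mathbf r'\in\mathbb R^3$.

The first term is at least $-CRL^2$. The kernel $D$ is negative only for $|y|<\sqrt2|\zeta|$, and $\int_{|y|<\sqrt2|\zeta|}|D|J\,d^2y\le CR$ uniformly in $\zeta$. By Eq. (S3), that region also contributes at least $-CRL^2$.

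For the positive part, use Eq. (S3) to choose $H\ge1$ such that $\sigma(x)=\int_{-H}^Hn\,dz$ has mean at least $\rho/2$. If $|z|,|z'|\le H$ and $4H\le|y|\le R$, then $DJ\ge cR|y|^{-2}$. Let $P(t)=\iint_{|x-x'|\le t}\sigma(x)\sigma(x')$. The Cauchy–Schwarz inequality gives

$$\frac{\pi t^2}4P(t)\ge\int da\Big(\int_{|x-a|\le t/2}\sigma\Big)^2\ge L^2\Big(\frac{\pi t^2}{4}\,\frac\rho2\Big)^2.$$

Thus $P(t)\ge cL^2t^2$, while $P(4H)\le CL^2$. Integrating by parts,

$$\int_{4H}^Rt^{-2}\,dP(t)\ge L^2(c\ln R-C).$$

The average of Eq. (S5) is therefore at most $CR-cR\ln R$. Fix $R$ so that this is at most $-3$.

By Eq. (S4) applied to $\tilde\chi_a\psi$, the average of $G[\chi_a\psi]$ is at most $-3+o(1)$. These values are uniformly bounded, and only a fraction $O(R/L)$ of the discs meet $\partial Q_L$. For large $L$, some fragment $\chi_a\psi$ supported inside $Q_L\times\mathbb R$ thus has $G\le-2$.

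*Step 3: copying the fragment.* By Bohr's theorem, for each $\delta>0$ the vectors $\tau$ with $\sup|u(\cdot+\tau)-u|\le\delta$ are relatively dense: every disc of some fixed radius contains one. All other terms of $G$ are invariant under in-plane translations. So for any $x_0\in Q_L$ there is a translate $\varphi$ of the fragment that avoids $\partial Q_L$, lies within distance $C$ of $x_0$, and has $G[\varphi]\le-3/2$.

Put $\psi'=(\psi^2+\varphi^2)^{1/2}$. Then $|\nabla\psi'|^2\le|\nabla\psi|^2+|\nabla\varphi|^2$ and $\psi'^5-\psi^5-\varphi^5\le Cn\varphi^2$. By Eq. (S3), a single copy of $\varphi^2$ generates a potential of modulus at most $C(1+|x-x_0|)^{-3}$. Equation (S4) gives

$$-o(1)\le G[\psi']-G[\psi]\le-\frac32+C\int_{\mathbb R^3}\frac{n(x,z)}{(1+|x-x_0|)^3}.$$

By Eq. (S3), the part of this integral outside a cylinder $|x-x_0|\le R'$, $|z|\le R'$ is uniformly small for large $R'$. Hence $\psi\ge c$ at some point of a cylinder of fixed size.

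Equation (S1) is a linear equation for $\psi$ with bounded coefficients on the doubled cylinder. Harnack's inequality [17] bounds the ratio of the supremum to the infimum of $\psi$ on the original cylinder. Thus $n(x_0,z)\ge c$ for $|z|\le1$.

Finally, $\int_{Q_L}|e+\nabla\theta|^2dx\ge L^2$ at each height, and $\rho_\perp\ge2c$. These give the bounds on $f$ and $f_H$. Only an upper bound on $U_0$ was used. ∎

## III. The wells and the tunneling norm

Put $p=\sqrt{2u}$ on the whole plane. It is $q$-Lipschitz. The four vectors $(\xi^j,\xi^{3j})/\sqrt2$ are orthonormal in $\mathbb R^4$, so

$$\sum_j(q_j\cdot x-2\pi l_j)^2=2q^2\big(|x-X|^2+|X^*|^2\big).$$

With $\delta(x)^2=\min_X(|x-X|^2+|X^*|^2)$, it follows that

$$\tfrac2\pi q\delta\le p\le q\delta,\qquad p=q\delta\,[1+O(\delta^2)]. \tag{S7}$$

The same identity gives $|p(x+\tau)-p(x)|\le qw$ for $\tau\in\Lambda(w)$. We use four standard properties [12].

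1. $\Lambda(w)\pm\Lambda(w')\subset\Lambda(w+w')$.
2. $\Lambda(w)$ and $u$ are invariant under the symmetry group $D_8$ of the octagon.
3. $\Lambda(w/\lambda)=\lambda\Lambda(w)$, because $\lambda$ is a unit of $\mathbb Z[\xi]$ with $\lambda^*=-1/\lambda$.
4. Points of $\Lambda(w)$ are at least $c/w$ apart, and every disc of radius $C/w$ contains one. Indeed, cut-and-project sets with a disc window are uniformly discrete and relatively dense, and property 3 fixes the scaling.

Let $d_\pm$ be the path distances with weights $(p\pm\eta)_+$, so that $d_-\le d\le d_+$.

**Lemma 2.** *The limit $\|\cdot\|$ exists and is a $D_8$-invariant norm. For each $\varepsilon>0$ and all sufficiently small $\eta>0$,*

$$\big|d_\pm(x,y)-\|x-y\|\big|\le\varepsilon|x-y|+C_{\varepsilon,\eta}.$$

*Proof.* By Eq. (S7), the set $\{p<\sqrt\eta\}$ lies in discs of radius $C\sqrt\eta$ centered on $\Lambda(C\sqrt\eta)$. For small $\eta$ these discs are at least $c/\sqrt\eta$ apart.

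Given a path, successively replace the portion between its first entry into a disc and its last exit by a segment. Each segment has $d_+$-length at most $C\eta$. On the remaining portions, $p+\eta\le(1+3\sqrt\eta)(p-\eta)$. Each portion joining two discs has $d_-$-length at least $c$, which bounds the number of segments. Hence

$$d_+\le(1+C\sqrt\eta)\,d_-+C\eta. \tag{S8}$$

For $\tau\in\Lambda(\eta/q)$ we have $d(x+\tau,y+\tau)\le d_+(x,y)$. These $\tau$ are relatively dense. So $F(v)=\sup_xd(x,x+v)$ satisfies, for every $x$,

$$d(x,x+v)\le F(v)\le(1+C\sqrt\eta)\,d(x,x+v)+C_\eta. \tag{S9}$$

The function $F$ is subadditive, Lipschitz and $D_8$-invariant. By Fekete's lemma, $F(tv)/t$ converges to a seminorm, uniformly for $|v|=1$. The limit is a norm by Eq. (S8) and the bound $d_+(x,y)\ge\eta|x-y|$. Equations (S8) and (S9) now give the claim. ∎

## IV. The chemical potential

Here $o(\cdot)$ refers to $L\to\infty$ followed by $U_0\to\infty$. Note that $\sqrt{U_0}\ll\mu_0\ll U_0$.

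**Lemma 3.** *We have $\mu=\mu_0+o(\mu_0)$, $B=o(\mu_0)$, and $\gamma\psi^3=(\mu_0-V)_++o(\mu_0)$ uniformly.*

*Proof.* Take a ball of radius $b=U_0^{-1/4}$ about any point $\mathbf r$. With the extrema of $V$ taken over this ball, we claim

$$\mu-B-\max V-C\sqrt{U_0}\le\gamma\psi(\mathbf r)^3\le(\mu+B-\min V)_++C\sqrt{U_0}. \tag{S10}$$

For the upper bound, let $\beta=(1-t^2/b^2)^{2/3}$, with $t$ the distance to $\mathbf r$. At a maximum of $\beta\psi$,

$$\Delta\psi/\psi\le|\nabla\ln\beta|^2-\Delta\ln\beta\le Cb^{-2}\beta^{-3}.$$

Insert this in Eq. (S1), multiply by $\beta^3\le1$, and use $\psi(\mathbf r)\le\max\beta\psi$.

For the lower bound, let $\beta$ instead be the first Dirichlet eigenfunction of the ball, with maximum $\beta(\mathbf r)=1$. At a minimum of $\psi/\beta$ we have $\Delta\psi/\psi\ge-\pi^2/b^2$ and $\psi\le\psi(\mathbf r)$. Equation (S1) then gives the bound.

Across the ball, $\sqrt V$ varies by at most $CU_0^{1/4}=o(\sqrt{\mu_0})$. For fixed $\kappa>0$, Eq. (S10) therefore shows that

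$$\begin{aligned}\mu+B\le\kappa\mu_0&\ \Longrightarrow\ \gamma\psi^3\le(\kappa\mu_0-V)_++o(\mu_0),\\ \mu-B\ge\kappa\mu_0&\ \Longrightarrow\ \gamma\psi^3\ge(\kappa\mu_0-V)_+-o(\mu_0).\end{aligned} \tag{S11}$$

The $q_j$ are rationally independent, so the phases $t_j=q_j\cdot x$ equidistribute on the four-torus. Near its zero, $u=\frac14|t|^2[1+O(|t|^2)]$. Up to a factor $1+o(1)$, the mass per area of $[(\kappa\mu_0-V)_+/\gamma]^{2/3}$ is thus

$$\int\frac{d^4t\,dz}{(2\pi)^4\gamma^{2/3}}\Big(\kappa\mu_0-\frac{U_0|t|^2}4-\frac{\omega^2z^2}2\Big)_+^{2/3}=\frac{\sqrt2\,\Gamma(5/3)\,(\kappa\mu_0)^{19/6}}{\pi^{3/2}\Gamma(25/6)\,\gamma^{2/3}\omega U_0^2}=\kappa^{19/6}\rho.$$

Similarly, for fixed $K$ the set $\{V\le K\mu_0\}$ has volume $O(\mu_0^{-2/3})$ per area. On this set the errors in Eq. (S11) change the mass per area by $o(1)$.

The second case of Eq. (S11) is then impossible for $\kappa>1$, since it gives too much mass. In the first case with $\kappa<1$, multiplying Eq. (S1) by $\psi$ and integrating gives $\int Vn\le\mu_0N$. At most $N/K$ particles then lie in $\{V>K\mu_0\}$. Hence $1-1/K\le\kappa^{19/6}+o(1)$, which is false for large $K$.

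It follows that $|\mu-\mu_0|\le B+o(\mu_0)$. Lemma 1 gives $B\le C(\mu_0+B)^{2/3}\ln U_0$, so $B=o(\mu_0)$. Equation (S10) gives the profile. ∎

## V. The density inside the barriers

**Lemma 4.** *Fix $0<\varepsilon<1$ and put $w_\pm=(1\pm\varepsilon)w_0$. Let $U_0$ and then $L$ be large. At distances greater than $C_\varepsilon/w_0$ from $\partial Q_L$,*

$$\rho_\perp(x)\le e^{-2\sqrt{U_0}[h_{w_+}(x)-\varepsilon/w_0]},\qquad \min_{|z|\le1}n(x,z)\ge e^{-2\sqrt{U_0}[h_{w_-}(x)+\varepsilon/w_0]}.$$

*Proof.* We have $h_{w_\pm}\le C_\varepsilon/w_0$. Fix $\eta$ so small that, at such distances and for large $U_0$, the errors in Lemma 2 are below $\varepsilon/(4w_0)$.

*Upper bound.* Let $A=\{p\le(1+\varepsilon/2)qw_0\}\cup\partial Q_L$. Let $S$ be the $d_-$-distance to $A$ on $Q_L$, continued periodically. Mollifying it at radius $\eta/(2q)$ gives a function $\tilde S$ with

$$|\tilde S-S|\le1,\qquad|\nabla\tilde S|\le(p-\eta/2)_+,\qquad|\Delta\tilde S|\le C_\eta.$$

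The function $\bar\psi=Me^{-\sqrt{U_0}(\tilde S-1)}$ dominates $\psi$ on $A\times\mathbb R$. Off $A$, for large $U_0$,

$$\tfrac12U_0\big[p^2-(p-\eta/2)_+^2\big]\ge\tfrac12U_0\min(p^2,\eta^2/4)\ge(1+\varepsilon)\mu_0.$$

By Lemma 3, off $A\times\mathbb R$ we then have

$$\frac{\Delta\psi}{2\psi}-\frac{\Delta\bar\psi}{2\bar\psi}\ge(1+\varepsilon)\mu_0-\mu-B-C_\eta\sqrt{U_0}>0.$$

So $\psi/\bar\psi$ has no maximum there. It vanishes as $|z|\to\infty$, and hence $\psi\le\bar\psi$.

By Eq. (S7), every point of $A\setminus\partial Q_L$ is within $w_+$ of $\Lambda(w_+)$. Lemma 2 gives $S\ge h_{w_+}-\varepsilon/(2w_0)$ away from the edges. With $t=1/U_0$, Eq. (S2) gives

$$\rho_\perp\le\bar\psi^{2-t}\int\psi^tdz\le\bar\psi^{2-t}M^t(2Z+2/t).$$

The extra factors are $e^{O(\sqrt{U_0})}$ and are absorbed because $w_0\to0$.

*Lower bound.* Let $X\in\Lambda(w_-)$ realize $h_{w_-}(x)$. Then $V(X,0)\le(1-\varepsilon)^2\mu_0$. By Lemma 3, $\psi\ge1$ on the ball of radius $b=U_0^{-1/4}$ about $(X,0)$. The same lemma gives $\Delta\psi\le U_0(p+\eta/4)^2\psi$ for $|z|\le2$.

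Put $s=\eta/(4q)$, which we may take below $1/2$. Suppose $\psi\ge a$ on the $b$-ball about a point $\mathbf r_0$ with $|z_0|\le1$. Within distance $2s$ of $\mathbf r_0$ we have $\Delta\psi\le k^2\psi$, where $k=\sqrt{U_0}\,[p(\mathbf r_0)+3\eta/4]$. Comparison with the radial solution gives

$$\psi\ge a\,\frac bt\,\frac{\sinh k(2s-t)}{\sinh k(2s-b)},\qquad b\le t=|\mathbf r-\mathbf r_0|\le2s.$$

If $|\mathbf r_1-\mathbf r_0|\le s$, it follows that $\psi\ge a\,\frac b{4s}\,e^{-k|\mathbf r_1-\mathbf r_0|}$ on the $b$-ball about $\mathbf r_1$. Also $k\le\sqrt{U_0}(p+\eta)$ within distance $s$ of $\mathbf r_0$.

Iterate along a nearly minimizing $d_+$-path from $X$ to $x$, and then vertically to height $z$. The weight is at least $\eta$, so the path has length at most $C_\varepsilon/w_0$ and stays inside $Q_L$. We obtain

$$\ln\psi(x,z)\ge-\sqrt{U_0}\,[d_+(X,x)+C]-C_\varepsilon w_0^{-1}\ln U_0.$$

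Lemma 2 completes the proof. ∎

## VI. Percolation of the wells

By properties 3 and 4, both $r_c$ and $r_h$ are nonincreasing, obey the scaling law in Eq. (6), and satisfy $c/w\le r_c\le r_h\le C/w$.

**Lemma 5.** *The function $r_c$ takes finitely many values on each compact subinterval of $(0,\infty)$, and $r_c<r_h$.*

*Proof.* Open norm balls of radius $r$ about $X,X'\in\Lambda(w)$ overlap exactly when $\|X-X'\|<2r$. The overlap graph therefore changes only at the locally finite set of radii $\{\|Y\|/2:Y\in\Lambda(2w)\}$, and $r_c(w)$ is one of them. This proves the first claim.

The graph at $r=r_c$ equals the graph at a slightly smaller radius. So the components of $\{h_w<r_c\}$ have uniformly bounded diameter.

Suppose $r_h=r_c$. Then the closures of these components cover the plane. Lebesgue's covering theorem states that if finitely many closed sets cover a square and none meets two opposite sides, some point lies in three of them. Hence three norm balls with disjoint interiors share a boundary point.

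A convex body with eightfold symmetry has exterior angles of at most $45^\circ$. Its tangent cones therefore have opening at least $135^\circ$. Three such cones cannot have disjoint interiors, a contradiction. ∎

**Lemma 6.** *(a) If $r<r_c(w)$, there is a periodic $\theta(x)$ with $|e+\nabla\theta|\le C$ such that $e+\nabla\theta=0$ on $\{h_w<r\}$, except within a bounded distance of $\partial Q_L$.*

*(b) Let $r>r_c(w)$ and $w'>w$. Suppose a weight $a(x)$ satisfies $a\ge a_1>0$ everywhere, and $a\ge a_0$ on $\{h_{w'}<r\}$ except within distance $K$ of $\partial Q_L$. If $a_0,a_1,K$ do not depend on $L$, then for large $L$*

$$\inf_\theta\int_{Q_L}a\,|e+\nabla\theta|^2\ge c\,a_0L^2.$$

*The constants $C,c$ do not depend on $a_0,a_1,K$. They are unchanged under $(w,w',r)\to(w/\lambda,w'/\lambda,\lambda r)$.*

*Proof.* (a) Take $r<r'<r_c(w)$. In each component of $\{h_w<r'\}$ contained in $Q_L$, choose a point $x_*$ and set

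$$\theta=\min\Big(1,\frac{r'-h_w}{r'-r}\Big)\,e\cdot(x_*-x).$$

Set $\theta=0$ elsewhere. The components have uniformly bounded diameter, so $\nabla\theta$ is bounded.

(b) We first build a closed loop by reflections, a device used for dihedral level lines in Ref. [18]. Put $\alpha=(w'-w)/2$, and let every point of the plane be within $T$ of $\Lambda(\alpha)$.

Choose a simple polygonal path in $\{h_w<r\}$ whose endpoints realize its Euclidean diameter $\ell\gg T$. It lies within $\sqrt3\ell/2$ of the midpoint of its endpoints. Consider a point on their perpendicular bisector at distance $\ell$ from the midpoint. Translate the path by an element of $\Lambda(\alpha)$ that brings this point within $T$ of the origin.

The translated path lies in $\{h_{w+\alpha}<r\}$ and in the annulus $\ell/10<|x|<2\ell$. Its endpoints subtend an angle close to $2\arctan\frac12>45^\circ$. So it crosses a full wedge between adjacent mirror lines of $D_8$, which are $22.5^\circ$ apart. The sixteen images of a crossing arc form a Jordan curve $\Gamma\subset\{h_{w+\alpha}<r\}$ enclosing the disc $|x|\le\ell/10$.

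All the curves $\Gamma+\tau$ with $\tau\in\Lambda(\alpha)$ lie in $\{h_{w'}<r\}$. Two of them intersect whenever $|\tau-\tau'|\le3T$. Indeed, their interiors overlap and have equal area, so neither can strictly contain the other.

Let $\Theta=e\cdot x+\theta$. By symmetry, assume the horizontal component of $e$ has modulus at least $1/\sqrt2$. Take disjoint horizontal strips of height $5\ell$ away from the top and bottom edge layers. In each strip choose $\tau_i\in\Lambda(\alpha)$ within $T$ of points spaced by $T$ along the midline.

Fix a smooth connected neighborhood $\mathcal N$ of $\Gamma$ inside $\{h_{w+\alpha}<r\}\cap\{|x|<2\ell\}$. Let $\Theta_i$ be the mean of $\Theta$ on $\mathcal N_i=\mathcal N+\tau_i$. Consecutive sets share a disc of fixed radius, so Poincaré's inequality gives

$$|\Theta_{i+1}-\Theta_i|^2\le C\int_{\mathcal N_i\cup\mathcal N_{i+1}}|\nabla\Theta|^2.$$

Close the chain across the lateral edge layer with one rectangle whose size does not depend on $L$. The increments around the torus sum to at least $L/\sqrt2$ in modulus, and the sets have bounded overlap. By the Cauchy–Schwarz inequality,

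$$\frac{L^2}2\le\Big(\frac{CL}{a_0}+\frac{C_K}{a_1}\Big)\int_{\rm strip}a\,|\nabla\Theta|^2.$$

Summing over the $L/(5\ell)-O(1)$ strips proves (b).

Both constructions can be dilated by $\lambda$, which leaves the constants in the statement unchanged. ∎

## VII. Proof of Theorem 2

Lemma 3 gives the profile, and Sec. VI gives the statements about $r_c$ and $r_h$.

For Eq. (5), it suffices to treat sequences $U_0\to\infty$ along which $\lambda^kw_0\to\bar w\in[1,\lambda]$ for suitable integers $k$, since every sequence has such a subsequence. We use Lemma 4 with $\varepsilon/4$ in place of $\varepsilon$.

*Lower bound on $f$.* At each height $|z|\le1$, apply Lemma 6(b) to $a=n(\cdot,z)$ with

$$w=\big(1-\tfrac{3\varepsilon}4\big)\lambda^{-k}\bar w,\qquad w'=\big(1-\tfrac\varepsilon2\big)\lambda^{-k}\bar w,\qquad r=r_c(w)+\frac{\varepsilon\lambda^k}{4\bar w}.$$

Eventually $(1-\varepsilon)w_0\le w<w'\le(1-\varepsilon/4)w_0$. Lemma 4 supplies $a_0=e^{-2\sqrt{U_0}[r+\varepsilon/(4w_0)]}$, and Theorem 1 supplies $a_1$. Thus $f\ge ca_0$, with $c$ independent of $k$. This gives the right inequality of Eq. (5).

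*Upper bound on $f$.* Apply Lemma 6(a) with $w=(1+\varepsilon/2)\lambda^{-k}\bar w$ and $r=r_c(w)-\varepsilon\lambda^k/(4\bar w)$. Eventually $(1+\varepsilon/4)w_0\le w\le(1+\varepsilon)w_0$. Inserting the resulting $\theta$ in Eq. (2) and using Lemma 4,

$$f\le Ce^{-2\sqrt{U_0}[r-\varepsilon/(4w_0)]}+O(1/L).$$

This gives the left inequality.

*The estimator.* The quantity $(\rho f_H)^{-1}$ is the mean of $1/\rho_\perp$. By Theorem 1, the edge layer contributes $O(1/L)$. Elsewhere, Lemma 4 and $h_w\le r_h(w)$ give the required upper bound on this mean.

For the lower bound, choose $x_0$ with $h_{(1+\varepsilon)w_0}(x_0)\ge r_h((1+\varepsilon)w_0)-1$. By property 1, for every $\tau\in\Lambda(\varepsilon w_0/2)$,

$$h_{(1+\varepsilon/4)w_0}(x_0+\tau)\ge h_{(1+\varepsilon)w_0}(x_0).$$

By property 4, unit discs about these points cover a fraction at least $c\varepsilon^2w_0^2$ of the plane. On them, Lemma 4 gives the required lower bound on $1/\rho_\perp$. The area fraction changes the logarithm by only $O(\ln U_0)$. ∎

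Finally, suppose $\bar w$ lies inside a plateau of $r_c$, and choose $\bar w'>\bar w$ on the same plateau. Then $r_h(\bar w')>r_c(\bar w')=r_c(\bar w)$. Taking $\varepsilon$ small in Theorem 2 gives $f_H/f\le e^{-cU_0^{13/19}}$, as stated in the main text.

## VIII. Response to a phase twist

Let $E_v$ be the minimum of Eq. (1) with $\nabla$ replaced by $\nabla+ive$, at fixed $L$. For any ground state $\psi$, the trial states $\psi e^{iv\theta}$ give $2(E_v-E_0)/(Nv^2)\le f$.

Conversely, let $v\to0$. By compactness and elliptic estimates, minimizers $\psi_v$ converge locally uniformly, along a subsequence, to a ground state. Since that state is nowhere zero, $\psi_v=|\psi_v|e^{iv\theta_v}$ on $|z|\le1$ for small $v$, with $\theta_v$ periodic. Using $E[|\psi_v|]\ge E_0$,

$$E_v\ge E_0+\frac{v^2}2\int_{|z|\le1}|\psi_v|^2\,|e+\nabla\theta_v|^2.$$

Our lower bounds on $f$ use only the slab $|z|\le1$ and hold for every ground state. The bounds on $f$ in Theorems 1 and 2 therefore hold for every limit point of $2(E_v-E_0)/(Nv^2)$ as $v\to0$.
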